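\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\IPR}{\mathrm{IPR}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Ap}{\mathrm{Ap}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\call}{\mathrm{call}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Op}{\mathsf{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\pr}[1]{\langle #1\rangle}
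\newcommand{\rr}{\mathrel{\mathsf{r}}}
\newcommand{\kf}{\Vdash_{k}}
\newcommand{\sfo}{\Vdash_{s}}
\newcommand{\Let}[2]{\mathsf{let}\ #1=#2\ \mathsf{in}\ }
\newcommand{\bi}{\mathbf{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gr}{\mathfrak{r}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\gx}{\mathfrak{x}}
\newcommand{\gy}{\mathfrak{y}}

\begin{document}
\title{Constructive Zermelo--Fraenkel Set Theory is Closed under the
Full Independence of Premise Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if Constructive Zermelo--Fraenkel Set Theory, $\CZF$, derives
$\neg\psi\to\exists y\,\varphi$, where $y$ is not free in $\psi$, then it derives
$\exists y\,(\neg\psi\to\varphi)$. The formulas are arbitrary and may have
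parameters. This answers a question of Nemoto and Rathjen for $\CZF$. The rule was
known when $y$ ranges over a finite type and, by recent work of Uftring, in the
presence of Full Separation. We deduce it from a substitute for the existence
property: every existential theorem of $\CZF$ has a witness that is definable from
finitely many sufficiently large sets. The main tool is a realizability with truth
whose realizers are nondeterministic programs with an oracle for Subset Collection.
A separate short argument gives the rule for $\CZF$ with Powerset.
\\[1ex]
MSC 03F50 03F65 03E70
\end{abstract}

\section{Introduction}
Independence of premise is not a law of intuitionistic logic, but many constructive
theories admit it as a rule. A theory $T$ is closed under the \emph{independence of
premise rule}, $\IPR$, if
\[
T\vdash\neg\psi\to\exists y\,\varphi
\qquad\text{implies}\qquad
T\vdash\exists y\,(\neg\psi\to\varphi)
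\]
whenever $y$ is not free in $\psi$. For systems of arithmetic this is usually proved
by extracting an explicit witness from the given derivation (see \cite{T73}). That
route is closed for the two standard intuitionistic set theories. Neither $\IZF$
\cite{FS} nor $\CZF$ \cite{Swan} has the existence property. Nemoto and Rathjen
nevertheless obtained the rule for witnesses of finite type.

\begin{theorem}[\cite{NR}; see also \cite{FNR}]\label{typed}
Let $T$ be $\CZF$ or $\IZF$ and let $\sigma$ be a finite type over $\mathbb N$. If
$T\vdash\forall x\,[\neg\psi(x)\to\exists y\in\sigma\,\varphi(x,y)]$, then
$T\vdash\exists y\,\forall x\,[\neg\psi(x)\to y\in\sigma\land\varphi(x,y)]$.
\end{theorem}

Their result also covers several extensions of these theories. They asked whether the
bound on $y$ can be removed from the rule (\cite[Problem 8.1]{NR}, repeated as
\cite[Problem 1.5]{FNR}). The witness must then be allowed to depend on the
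parameters, as the example $y=x$ shows. Uftring recently gave a positive answer for
two impredicative theories, using a Friedman--Dragalin translation.

\begin{theorem}[\cite{U}]\label{uftring}
$\IZF$ and $\CZF+\mathbf{Full\ Separation}$ are closed under $\IPR$.
\end{theorem}

Full Separation makes the truth value of $\neg\psi$ a set. In this paper we do without
it and settle the question for $\CZF$ itself. For a class $X$, we write
\[
(\Q K\subseteq X)\,\theta\quad:\equiv\quad
\exists U\,[U\subseteq X\land\forall K\,(U\subseteq K\land K\subseteq X\to\theta)]
\]
to say that $\theta$ holds for all sufficiently large subsets $K$ of $X$.

\begin{theorem}\label{main}
Let $\varphi(y)$ and $\psi$ be arbitrary formulas, possibly with further free
variables $\vec z$, such that $y$ is not free in $\psi$.
\begin{itemize}
\item[(i)] If $\CZF\vdash\neg\psi\to\exists y\,\varphi(y)$, then
$\CZF\vdash\exists y\,(\neg\psi\to\varphi(y))$.
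\item[(ii)] Under the same hypothesis there are a provably total $\Sigma$-definable
operation $t$ and classes $X_i$, definable from $\vec z,K_1,\dots,K_{i-1}$, such that
\[
\CZF\vdash\neg\psi\to(\Q K_1\subseteq X_1)\cdots(\Q K_n\subseteq X_n)\,
\varphi(t(\vec z,K_1,\dots,K_n)).
\]
\item[(iii)] If $\CZF\vdash\neg\psi\to\exists y\in\omega\,\varphi(y)$, then
$\CZF\vdash\neg\psi\to\varphi(n)$ for some numeral $n$.
\end{itemize}
\end{theorem}

Part (ii) has content even without a premise, since it says how much of the existence
property survives Swan's counterexample. We also prove that $\CZF+\mathbf{Powerset}$
is closed under $\IPR$ (Theorem \ref{power}). Together with Theorem \ref{uftring},
this covers $\CZF$ with any combination of Full Separation and Powerset.

The main obstacle is Subset Collection. A derivation may choose a set $c$ witnessing
that axiom, define from $c$ a relation $r$ which is total only under $\neg\psi$, and
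then use an element $d\in c$ suited to $r$. We have to produce $d$ without assuming
$\neg\psi$. The union of all candidates is available, but it need not belong to $c$,
and adding it to $c$ changes $r$. We break this circle by showing that $d$ can be
chosen \emph{before} $c$, uniformly in all later choices.

Section \ref{czf} reduces (i) to (ii). Sections \ref{rule}--\ref{generic} establish the
required uniformity. They use the realizability with truth of \cite{R05}, which builds
on \cite{McC}, with nondeterministic programs in place of a partial combinatory algebra.
Section \ref{reduce} reduces the complexity of Strong Collection, and Section
\ref{slash} extracts the witness by a version of the Friedman--Myhill slash
\cite{F73,My73}. Our metatheory is $\mathbf{ZFC}$.

\section{The system $\CZF$}\label{czf}
\subsection{Axioms}
We use intuitionistic logic with equality, and $\neg\theta$ is $\theta\to\bot$. Bounded
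quantifiers are primitive, and their equivalence with the unbounded forms counts as
logic. The letter $\delta$ denotes bounded formulas. We identify a formula $X(y)$ with
the class it defines. For a formula $\theta(x,y)$ put
\begin{align*}
\Cov_\theta(a,d)&:\equiv\forall x\in a\,\exists y\in d\,\theta\ \land\
 \forall y\in d\,\exists x\in a\,\theta,\\
\Sc(a,b,c)&:\equiv\forall r\,\bigl[\forall x\in a\,\exists y\in b\,\pr{x,y}\in r\to
 \exists d\in c\,\Cov_{\pr{x,y}\in r}(a,d)\bigr].
\end{align*}
We axiomatize $\CZF$ as follows.
\begin{description}
\item[Extensionality:] $a\subseteq b\land b\subseteq a\to a=b$.
\item[Pairing:] $\exists c\,(a\in c\land b\in c)$.
\item[Union:] $\exists c\,\forall x\in a\,\forall y\in x\,(y\in c)$.
\item[Infinity:] $\exists c\,\Inf(c)$. The bounded formula $\Inf(c)$ says that $c$
contains $\emptyset$ and is closed under successor, and that each element of $c$ is
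$\emptyset$ or the successor of an element of $c$.
\item[Set Induction:]
$\forall x\,(\forall y\in x\,\theta(y)\to\theta(x))\to\forall x\,\theta(x)$.
\item[Bounded Separation:] $\exists c\,[\forall x\in c\,(x\in a\land\delta)\land
\forall x\in a\,(\delta\to x\in c)]$.
\item[Strong Collection:]
$\forall x\in a\,\exists y\,\theta\to\exists d\,\Cov_\theta(a,d)$.
\item[Subset Collection:] $\exists c\,\Sc(a,b,c)$.
\end{description}
The last axiom is an instance of the usual scheme, and it implies that scheme. Indeed,
suppose $\Sc(a,b,c)$ and $\forall x\in a\,\exists y\in b\,\theta$. Strong Collection
gives a total relation $r\subseteq a\times b$ on which $\theta$ holds, so some $d\in c$
satisfies $d\subseteq b$ and $\Cov_\theta(a,d)$. Note that $\Sc(a,b,c)$ is preserved
when $c$ is enlarged.

We use two standard facts about $\CZF$ (see \cite{AR}). Every class of rules, each with
a set of premises, generates a least closed class. Functions can be defined by
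recursion along any relation that has sets of predecessors and satisfies induction for
all formulas.

\subsection{$\Sigma^+$-formulas}
The \emph{$\Sigma$-formulas} are generated from the bounded ones by $\land$, $\lor$,
bounded quantifiers and $\exists$. If the formulas $\Sc(a,b,c)$ are also allowed at the
start, we get the \emph{$\Sigma^+$-formulas}. Let $\CZF_0$ be $\CZF$ with Strong
Collection restricted to $\Sigma^+$-formulas.

A \emph{set term} denotes a $\Sigma$-definable operation that is provably total in
$\CZF_0$. Examples are $\omega$, pairs, unions, bounded separation and the transitive
closure $\TC(x)$. Set terms are closed under composition and under recursion on $\omega$
or $\in$. Formulas containing set terms are read as abbreviations.

Put $\F=\{\pr{a,b,c}:\Sc(a,b,c)\}$. For a $\Sigma^+$-formula $\sigma$, obtain $\sigma^K$
by replacing each $\Sc(a,b,c)$ with $\pr{a,b,c}\in K$ and restricting the remaining
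unbounded quantifiers to $\TC(K)$.

\begin{lemma}[$\CZF_0$]\label{sigma}
Let $\sigma$ range over $\Sigma^+$-formulas.
\begin{itemize}
\item[(i)] $\sigma^K\land K\subseteq L\to\sigma^L$, and
$\sigma\leftrightarrow\exists K\subseteq\F\,\sigma^K$.
\item[(ii)] There is a $\Sigma^+$-formula $\Ap(e,x,v)$ with the following property. For
every $\sigma(e,p,x,v)$ there is a set term $e(p)$, called an \emph{index}, such that
$\Ap(e(p),x,v)\leftrightarrow\sigma(e(p),p,x,v)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Use induction on $\sigma$. For a bounded universal quantifier, collect the sets $K$
and take their union. For $\exists x$, note that some triple $\pr{x,x,c}$ lies in $\F$.

(ii) Satisfaction in set structures is defined by recursion on $\omega$. Let
$\Ap(\pr{n,p},x,v)$ say that, for some $K\subseteq\F$ with $p,x,v\in\TC(K)$, the
$\Sigma^+$-formula with code $n$ holds of $p,x,v$ in $(\TC(K),\in)$ when $\Sc$ is
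interpreted by $K$. By (i) this formula is universal. Given $\sigma$, let $m$ code the
formula $\sigma'(\pr{n,p},x,v):\equiv\sigma(\pr{n,\pr{n,p}},p,x,v)$ and put
$e(p)=\pr{m,\pr{m,p}}$.
\end{proof}

\subsection{Sufficiently large sets}
Sufficiently large sets can be chosen without assuming a negated premise.

\begin{proposition}\label{large}
Let $\gamma$ be a negated formula in which $K_1,\dots,K_n$ are not free. If
$\CZF\vdash\gamma\to(\Q K_1\subseteq X_1)\cdots(\Q K_n\subseteq X_n)\,\theta$, then
$\CZF\vdash\exists K_1\cdots\exists K_n\,(\gamma\to\theta)$.
\end{proposition}
\begin{proof}
Treat the free variables of $\gamma\equiv\neg\psi$ as constants and put
\[
J\chi:\equiv\exists p\subseteq 1\,[(\gamma\to0\in p)\land(0\in p\to\chi)].
\]
The operator $J$ is monotone and preserves $\land$. Moreover $\chi\to J\chi$ and
$J\chi\to(\gamma\to\chi)$. By collecting witnesses $p$ and intersecting them inside $1$,
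we get
\begin{equation}\label{jall}
\forall x\in a\,J\chi\to J\,\forall x\in a\,\chi.
\end{equation}
If $p$ witnesses $JJ\chi$, then \eqref{jall} gives a witness $q$ for
$J\,\forall x\in p\,\chi$, and $p\cap q$ witnesses $J\chi$.

Obtain $\chi^J$ by prefixing $J$ to all atomic subformulas of $\chi$ (including $\bot$),
to all disjunctions, and to all bounded or unbounded existential subformulas. As for any
operator with these properties (cf.\ \cite{Ac}), the translation preserves
intuitionistic derivability, and $J\chi^J\to\chi^J$. Clearly
$\gamma\to(\chi^J\leftrightarrow\chi)$.

Induction on $\delta$, using \eqref{jall}, gives $\delta^J\leftrightarrow J\delta$; for
$\delta_1\to\delta_2$ take $a=\{x\in1:\delta_1\}$. Hence every formula consisting of a
quantifier prefix and a bounded matrix implies its translation. Set Induction translates
into Set Induction, and the translation of Strong Collection follows from \eqref{jall}
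and Strong Collection. So $\CZF$ proves the translations of all its axioms. It also proves
$\gamma^J$, because $\psi^J$ implies $\neg\gamma$, and then $p=0$ witnesses $J\bot$.

It remains to prove $((\Q K\subseteq X)\chi)^J\to\exists K\,\chi^J$, since $n$
applications of this give $\exists\vec K\,\theta^J$. The antecedent yields $p\subseteq 1$
with $\gamma\to0\in p$ such that, if $0\in p$, there is $U$ with
\[
U\subseteq X^J\ \land\ \forall K\,(U\subseteq K\subseteq X^J\to\chi^J).
\]
Strong Collection over $p$ gives a set of such $U$ which is inhabited if $0\in p$. Let
$K$ be its union. Then $0\in p\to\chi^J$. So $J\chi^J$, and hence $\chi^J$.
\end{proof}

\section{A rule for inductive definitions}\label{rule}
Let $C$ be a set and let $S$ be a function assigning a subset $S(\kappa)\subseteq C$ to
each $\kappa\in C$. Call $B\subseteq C$ \emph{$S$-progressive} if $S(\kappa)\subseteq B$
implies $\kappa\in B$ for all $\kappa\in C$. Let $W(S)$ be the least $S$-progressive
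class. In $\CZF$ this class need not be a set. The next proposition lets us pass from
what is \emph{provable} about all progressive sets to $W(S)$. For related derived rules
over extensions of $\CZF$, obtained with sheaves, see \cite{BM}.

\begin{proposition}\label{delta}
There is a translation $\theta\mapsto\Delta\theta$, preserving free variables, such that:
\begin{itemize}
\item[(i)] If $\CZF\vdash\theta_1\land\dots\land\theta_k\to\theta$, where $k\ge0$, then
$\CZF\vdash\Delta\theta_1\land\dots\land\Delta\theta_k\to\Delta\theta$.
\item[(ii)] $\CZF\vdash\sigma\to\Delta\sigma$ for $\Sigma$-formulas $\sigma$.
\item[(iii)] $\CZF\vdash\forall x\in a\,\Delta\theta\to\Delta\,\forall x\in a\,\theta$.
\item[(iv)] $\CZF$ proves, for $C,S$ as above and $E\subseteq C$:
\[
\Delta(\text{every $S$-progressive subset of $C$ includes $E$})\to E\subseteq W(S).
\]
\end{itemize}
\end{proposition}
\begin{proof}
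We work in $\CZF$ and build a Kripke model over a class of conditions.

\emph{Conditions.} Inductively, a condition is a set of pairs $\pr{r,e}$, where $r$ is a
condition and $e$ is any set. Think of $\pr{r,e}$ as the implication from $r$ to the atom
$e$. Write $p\le q$ for $\forall\pr{r,e}\in q\ (p\cup r\rhd e)$, where $\rhd$ is generated
by the rule
\[
\text{if $\pr{r,e}\in p$ and $p\le r$, then $p\rhd e$.}
\]
The relation $p\rhd e$ is preserved when $p$ is enlarged. By induction on $q$,
$q\subseteq p$ implies $p\le q$. We claim:
\[
\text{if $p\le q$, $s\subseteq p\cup q$ and $s\rhd e$, then $p\rhd e$.}
\]
Use a main induction on $q$ and a side induction on $s\rhd e$, for all $p$ at once. Let
$\pr{r,e}\in s$ and $s\le r$. For $\pr{r',e'}\in r$, the side hypothesis applied to
$s\cup r'\rhd e'$ gives $p\cup r'\rhd e'$. So $p\le r$. If $\pr{r,e}\in p$, we are done.
If $\pr{r,e}\in q$, then $p\cup r\rhd e$, and the main hypothesis for $r$ applies.

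It follows that $\le$ is a preorder with top $\emptyset$, in which unions are meets. With
$q\Rightarrow r:=\{\pr{q\cup s,e}:\pr{s,e}\in r\}$ we have $p\le(q\Rightarrow r)$ iff
$p\cup q\le r$.

\emph{The model.} Inductively, a Kripke name is a set of pairs $\pr{q,x}$, where $q$ is a
condition and $x$ is a Kripke name. Put
\begin{align*}
p\kf\forall x\in a\,\theta&\iff\forall\pr{q,x}\in a\ (p\cup q\kf\theta),\\
p\kf\exists x\in a\,\theta&\iff\exists\pr{q,x}\in a\ (p\le q\land p\kf\theta),\\
p\kf a=b&\iff p\kf\Cov_{x=y}(a,b),\\
p\kf a\in b&\iff p\kf\exists y\in b\,(a=y).
\end{align*}
The third line is a positive inductive definition. The connectives and unbounded
quantifiers have the usual Kripke clauses, with all Kripke names as constant domain, and
$\bot$ is never forced. Monotonicity and the laws of equality follow by the usual
inductions on names. So the model is sound for logic.

\emph{The axioms.} Extensionality is immediate. For Pairing and Union, attach the
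condition $\emptyset$ to all the required elements. Set Induction follows by induction on
names. If $p\kf\forall x\in a\,\exists y\,\theta$, relate $\pr{q,x}\in a$ to $\pr{q,y}$
when $p\cup q\kf\theta(x,y)$. Strong Collection for this relation gives a name $d$ with
$p\kf\Cov_\theta(a,d)$. If $y$ is bounded by $b$, the pairs $\pr{q,y}$ can be taken from
the set $Y=\mathrm{dom}(a)\times\mathrm{ran}(b)$, which does not depend on $p$ or $\theta$.
So if $\Sc(a,Y,c)$, then $\{\pr{\emptyset,d}:d\in c,\ d\subseteq Y\}$ witnesses Subset
Collection.

For Bounded Separation, call a class of conditions \emph{generated} if it has the form
$\{p:\exists g\in H\ p\le g\}$ for a set $H$ of conditions. Let $(Z_i)_{i\in I}$ be
generated classes and $(q_i)_{i\in I}$ conditions, where $I$ is a set. Strong Collection
gives a set $H$ of pairs such that $\{g:\pr{i,g}\in H\}$ generates $Z_i$ for every $i$. So
$\bigcup_iZ_i$ is generated. We show that
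\[
Z=\{p:\forall i\in I\ p\cup q_i\in Z_i\}
\]
is generated too. Take $c$ with $\Sc(I,H,c)$. For each $d\in c$ such that $d\subseteq H$
and $\mathrm{dom}(d)=I$, put $r_d=\bigcup\{q_i\Rightarrow g:\pr{i,g}\in d\}$. Then
$r_d\in Z$. Conversely, if $p\in Z$, some such $d$ has $p\cup q_i\le g$ for all
$\pr{i,g}\in d$, and then $p\le r_d$.

These two closure properties show that $\{p:p\kf a=b\}$ is generated, by induction on
names, and then that $\{p:p\kf\delta\}$ is generated, by induction on $\delta$. For an
implication, let the $q_i$ generate the class of the antecedent. Now collect the pairs
$\pr{q\cup g,x}$, where $\pr{q,x}\in a$ and $g$ runs through a set of generators for
$\delta(x)$. The resulting name witnesses Separation.

Finally put $\hat x=\{\pr{\emptyset,\hat y}:y\in x\}$. By induction,
$p\kf\delta(\hat x_1,\dots,\hat x_k)$ iff $\delta(x_1,\dots,x_k)$. In particular
$\hat\omega$ witnesses Infinity.

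\emph{The translation.} Let $\Delta\theta(x_1,\dots,x_k)$ be
$\emptyset\kf\theta(\hat x_1,\dots,\hat x_k)$. Then (i)--(iii) hold by the above. For (iv)
put
\[
B=\{\pr{\{\pr{\emptyset,\kappa}\},\hat\kappa}:\kappa\in C\},\qquad
p_S=\{\pr{\{\pr{\emptyset,\mu}:\mu\in S(\kappa)\},\kappa}:\kappa\in C\}.
\]
For $\kappa\in C$ we have $p\kf\hat\kappa\in B$ iff $p\rhd\kappa$. Hence $p_S$ forces that
$B$ is an $\hat S$-progressive subset of $\hat C$. The hypothesis of (iv) then gives
$p_S\rhd\kappa$ for all $\kappa\in E$. The only way to derive $p_S\rhd\kappa$ is from
$p_S\rhd\mu$ for all $\mu\in S(\kappa)$. So $p_S\rhd\kappa$ implies $\kappa\in W(S)$, by
induction on $\rhd$.
\end{proof}

\section{Applicative structures with an oracle}\label{app}
In this section and the next two we work in $\CZF$. An application will have a set of
results, and a separate predicate will say which applications are safe. This format is
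close to the relational combinatory algebras of \cite{CFT}.

\subsection{Programs}
\emph{Terms} are untyped $\lambda$-terms, up to renaming of bound variables, with constants
$\bar x$, $\mathbf l_x$, $\mathbf r_x$ and $\mathbf o_{a,b,c}$ for all sets $x,a,b,c$. They
are coded so that the sets labelling their constants lie in the transitive closure of the
code. A \emph{value} is a constant or a closed abstraction. For a transitive set $M$, let
$\V_M$ be the set of values whose labels all lie in $M$. We write $[s,t]$ for
$\lambda z.zst$.

A \emph{call} is a pair of values. For $A\subseteq\V_M^2\times\V_M$ and a call $\kappa$, put
$A(\kappa)=\{v:\pr{\kappa,v}\in A\}$. For closed terms over $M$ define
$\val_A(v)=\{v\}$ and $\call_A(v)=\emptyset$ if $v$ is a value, and
\begin{align*}
\val_A(st)&=\textstyle\bigcup\{A(e,f):e\in\val_A(s),\ f\in\val_A(t)\},\\
\call_A(st)&=\call_A(s)\cup\call_A(t)\cup(\val_A(s)\times\val_A(t)).
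\end{align*}

\begin{definition}\label{calls}
For $\kappa\in\V_M^2$ and $u\in\{0,1\}$ we define a set $S=S_A(\kappa)$ of
\emph{subcalls} and a set $R=R^u_A(\kappa)$ of \emph{results}. Here $f,g,v$ range over
$\V_M$.
\begin{enumerate}
\item If $\kappa=(\lambda x.t,f)$, then $S=\call_A(t[f/x])$ and $R=\val_A(t[f/x])$.
\item If $\kappa=(\bar m,f)$, then $S=\emptyset$ and $R=\{v:\pr{f,v}\in m\}$.
\item If $\kappa=(\mathbf l_d,[f,\bar x])$, then $S=\{(f,\bar x)\}$ and
$R=\{[\bar y,g]\in A(f,\bar x):y\in d\}$.
\item If $\kappa=(\mathbf r_a,[f,\bar y])$, then $S=\{(f,\bar x):x\in a\}$ and
$R=\{[\bar x,g]:x\in a,\ [\bar y,g]\in A(f,\bar x)\}$.
\item If $\kappa=(\mathbf o_{a,b,c},f)$, then $S=\{(f,\bar x):x\in a\}$. Let $\rho(x,y)$
say $\exists g\ [\bar y,g]\in A(f,\bar x)$. Then $R$ consists of the values
\[
[\bar d,[\lambda x.\mathbf l_d[f,x],\ \lambda y.\mathbf r_a[f,y]]]
\]
such that $d\in c$ and, if $u=1$, also $\Cov_\rho(a,d)$.
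\end{enumerate}
For calls of any other shape both sets are empty. A call is \emph{proper} in each of the
following cases: it has shape 1; it has shape 2, 3 or 4 and $R$ is inhabited; it has shape
5, $\Sc(a,b,c)$ holds, and for $x\in a$ every element of $A(f,\bar x)$ has the form
$[\bar y,g]$ with $y\in b$.
\end{definition}

Thus $\bar m$ acts as a table. The oracle $\mathbf o_{a,b,c}$ runs $f$ on all of $a$ and, for
$u=1$, returns an element of $c$ that fits the outputs. For $u=0$ it may return any element
of $c$.

The sets $\val_A$, $\call_A$, $S_A$ and $R_A^u$ are given by set terms and increase with $A$.
Also $R^1_A(\kappa)\subseteq R^0_A(\kappa)$. Induction on terms and inspection of the five cases
give two further facts.
\begin{itemize}
\item[(A)] If $A\subseteq A'$, then $R^u_A(\kappa)$ is unchanged when $A$ is restricted to the
calls in $S_{A'}(\kappa)$.
\item[(B)] If $A(\mu)$ is inhabited for all $\mu\in\call_A(t)$, then $\val_A(t)$ is inhabited.
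If $\kappa$ is proper and $A(\mu)$ is inhabited for all $\mu\in S_A(\kappa)$, then
$R^1_A(\kappa)$ is inhabited.
\end{itemize}
In case 5 of (B), apply $\Sc(a,b,c)$ to $\rho$.

Let $P^0=\emptyset$, $P^{n+1}(\kappa)=R^0_{P^n}(\kappa)$ and $P_M=\bigcup_nP^n$. Membership in
$R^0_A(\kappa)$ depends on only finitely many elements of $A$. Hence
$P_M(\kappa)=R^0_{P_M}(\kappa)$. A \emph{run over $M$} is a set $A\subseteq P_M$ such that
$A(\kappa)\subseteq R^1_A(\kappa)$ for all $\kappa$. A run over $M$ is a run over every larger
transitive set, and the union of a set of runs over $M$ is a run.

\subsection{Structures and termination}
\begin{definition}
A \emph{structure}, or $u$-structure, is a tuple $(u,M,A,B)$ of sets, with $M$ transitive and
$B\subseteq\V_M^2$, such that one of the following holds.
\begin{itemize}
\item $u=0$, $A=P_M$, and $B$ is $S_A$-progressive.
\item $u=1$, $A$ is a run over $M$, and $B$ contains every proper $\kappa$ with
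$S_A(\kappa)\subseteq B$.
\end{itemize}
Let $\Phi$ be a formula about a structure $(u,M,A,B)$, possibly with parameters. Then
$\Ev\,\Phi$ (``eventually $\Phi$'') says that there are a transitive set $M_0$ and a run $A_0$
over $M_0$ such that
\begin{itemize}
\item $\Phi$ holds in all $1$-structures with $M\supseteq M_0$ and $A\supseteq A_0$, and
\item $\Delta(\Phi$ holds in all $0$-structures with $M\supseteq M_0)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{ev}
In (i) and (ii), $\sigma$ and $\theta$ do not mention the structure.
\begin{itemize}
\item[(i)] Let $\sigma$ be a $\Sigma$-formula. If $\CZF$ proves
$\sigma\land\Phi_1\land\dots\land\Phi_k\to\Phi$ for all structures, then it proves
$\sigma\land\Ev\,\Phi_1\land\dots\land\Ev\,\Phi_k\to\Ev\,\Phi$.
\item[(ii)] $\Ev(x\in M)$, and $\theta\to\Ev(u=1\to\theta)$ for every formula $\theta$.
\item[(iii)] $\forall x\in a\,\Ev\,\Phi\to\Ev\,\forall x\in a\,\Phi$.
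\item[(iv)] If $\Ev\,\Phi$, then $\Phi$ holds in some $1$-structure.
\end{itemize}
\end{lemma}
\begin{proof}
By Proposition \ref{delta}(i) and (ii), a witness $(M_0,A_0)$ can be replaced by any larger one.
For (i), take the union of the given witnesses and apply the same proposition. For (ii), use
$M_0=\TC(\{x\})$ and $A_0=\emptyset$. For (iii), collect witnesses, take their union and apply
Proposition \ref{delta}(iii). For (iv), use $(1,M_0,A_0,\V_{M_0}^2)$.
\end{proof}

The two kinds of structure have different jobs in the next proof. The $0$-structures show that
the calls are well founded, and the $1$-structures show that the computation does not get stuck.

\begin{proposition}[Termination]\label{term}
Let $t$ be a closed term. If $\Ev(\call_A(t)\subseteq B)$, then there is a value $v$ with
$\Ev(v\in\val_A(t))$.
\end{proposition}
\begin{proof}
Let $(M,A_0)$ witness the hypothesis, with $t\in M$. Put $P=P_M$, $C=\V_M^2$, $S=S_P$ and
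$E=\call_P(t)$. These are given by set terms in $M$ and $t$, and every $S$-progressive set
$B\subseteq C$ yields a $0$-structure $(0,M,P,B)$. So $E\subseteq W(S)$ by Proposition
\ref{delta}(i), (ii) and (iv).

Let $D$ be the set obtained by closing $E$ under $S$ in $\omega$ steps. Then $D\subseteq W(S)$, so
induction and recursion along $S$ are available on $D$. Define
\[
A_1(\kappa)=R^1_{A_1\restriction S(\kappa)}(\kappa)\qquad(\kappa\in D).
\]
By induction, using (A), we have $A_0(\kappa)\subseteq A_1(\kappa)\subseteq P(\kappa)$ for
$\kappa\in D$. Hence $A=A_0\cup A_1$ is a run, and $A(\kappa)=R^1_A(\kappa)$ for $\kappa\in D$. Put
\[
B=\{\kappa\in C:\kappa\in D\to A(\kappa)\text{ is inhabited}\}.
\]
For $\kappa\in D$ we have $S_A(\kappa)\subseteq D$. So (B) shows that $(1,M,A,B)$ is a structure. By
the hypothesis $\call_A(t)\subseteq B$, and also $\call_A(t)\subseteq E\subseteq D$. By (B) there
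is some $v\in\val_A(t)$.

The pair $(M,A)$ witnesses $\Ev(v\in\val_A(t))$, by monotonicity. For the part under $\Delta$, use
the true $\Sigma$-formula $v\in\val_{P_M}(t)$.
\end{proof}

\section{Defining realizability}\label{real}
Fix a structure $(u,M,A,B)$. The letters $e,f,g,h,k,v$ range over $\V_M$. For a closed term $t$ and
a class $Z$ of values, write
\[
t\Vdash Z\quad\text{for}\quad\call_A(t)\subseteq B\ \land\ \val_A(t)\subseteq Z.
\]
This does not assert that $t$ has a result. Two rules follow from the definitions.
\begin{itemize}
\item[($\beta$)] If $t[f/x]\Vdash Z$, then $(\lambda x.t)f\Vdash Z$.
\item[(app)] If $s\Vdash Z_1$, $t\Vdash Z_2$, and $ef\Vdash Z$ for all $e\in Z_1$ and $f\in Z_2$,
then $st\Vdash Z$.
\end{itemize}
We write $\Let{x}{s}t$ for $(\lambda x.t)s$ and $\Let{[x,y]}{s}t$ for $s(\lambda xy.t)$. Patterns
such as $\lambda[x,y].t$ are expanded accordingly. Put $\bi=\lambda x.x$ and
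$\bp=\lambda xy.[x,y]$. For a term $t(r,x)$ put
\[
\mathrm{rec}\,rx.t:=\lambda y.wwy,\qquad\text{where }w=\lambda zx.t(\lambda y.zzy,x).
\]
If $\varrho=\mathrm{rec}\,rx.t$, then $t(\varrho,f)\Vdash Z$ implies $\varrho f\Vdash Z$.

Following \cite{R05}, a \emph{name} is, inductively, a pair $\ga=\pr{\ga^\circ,\ga^*}$ such that
$\ga^*$ is a set of pairs $\pr{f,\gx}$, where $f\in\V_M$ and $\gx$ is a name with
$\gx^\circ\in\ga^\circ$. If $\theta$ has names as parameters, $\theta^\circ$ results from replacing
each $\ga$ by $\ga^\circ$. We write $\Tr(\theta)$ for $u=1\to\theta^\circ$.

\begin{definition}
We define $e\Vdash\theta$ for values $e$. For a term, $t\Vdash\theta$ means
$t\Vdash\{e:e\Vdash\theta\}$. No value realizes $\bot$.
\begin{align*}
e\Vdash\ga\in\gb&\iff e\Vdash\exists y\in\gb\,(\ga=y)\\
e\Vdash\ga=\gb&\iff e\Vdash\forall x\in\ga\,(x\in\gb)\land\forall y\in\gb\,(y\in\ga)\\
e\Vdash\theta\land\chi&\iff\exists f,g\,(e=[f,g]\land f\Vdash\theta\land g\Vdash\chi)\\
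e\Vdash\theta\lor\chi&\iff\exists f\,\bigl((e=\lambda xy.xf\land f\Vdash\theta)\lor
 (e=\lambda xy.yf\land f\Vdash\chi)\bigr)\\
e\Vdash\theta\to\chi&\iff\Tr(\theta\to\chi)\land\forall f\,(f\Vdash\theta\to ef\Vdash\chi)\\
e\Vdash\forall x\in\ga\,\theta&\iff\Tr(\forall x\in\ga\,\theta)\land
 \forall\pr{f,\gx}\in\ga^*\ ef\Vdash\theta(\gx)\\
e\Vdash\exists x\in\ga\,\theta&\iff\exists\pr{f,\gx}\in\ga^*\,\exists g\,
 (e=[f,g]\land g\Vdash\theta(\gx))\\
e\Vdash\forall x\,\theta&\iff\forall\ga\ e\Vdash\theta(\ga)\\
e\Vdash\exists x\,\theta&\iff\exists\ga\ e\Vdash\theta(\ga)
\end{align*}
\end{definition}

Since $\V_M$, $A$ and $B$ are sets, the realizers of $\ga=\gb$ and of $\gb=\ga$ form sets, which are
defined together by recursion on names. It follows that the realizers of any bounded formula form a
set. Induction on $\theta$ gives
\begin{equation}\label{truth}
(e\Vdash\theta)\to\Tr(\theta)\qquad\text{for values }e.
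\end{equation}
For $\forall x$ one uses the names $\pr{x,\emptyset}$.

\begin{proposition}[Soundness]\label{sound}
Let $\theta(\vec x)$ be provable in $\CZF$ without Infinity. There is a closed term $t$ without
constants such that $\CZF$ proves $t\Vdash\theta(\vec\ga)$ for all structures and all names $\vec\ga$.
\end{proposition}
\begin{proof}
\emph{Logic.} To a natural deduction derivation of $\theta$ from $\theta_1,\dots,\theta_n$ assign its
usual proof term $t(x_1,\dots,x_n)$. Introductions of $\land$ and $\lor$ first evaluate their
arguments, and $\exists$-elimination is interpreted by $\mathsf{let}$. The other rules for unbounded
quantifiers, and the rule for $\bot$, leave the term unchanged. By ($\beta$) and (app),
$t(\vec e)\Vdash\theta$ whenever $e_i\Vdash\theta_i$ for all $i$. The conditions $\Tr$ follow from
\eqref{truth} and the derivation itself.

\emph{Equality.} Let $\varrho=\mathrm{rec}\,rf.[f,[r,r]]$ and $\be=[\varrho,\varrho]$. Then
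$\be\Vdash\ga=\ga$, by induction on $\ga$. Symmetry is realized by swapping components. Using
$\mathrm{rec}$, define $\tau$ so that $\tau[[g,h],[g',h']]$ computes $[g*g',h'*h]$, where
\[
g*g':=\lambda f.\,\Let{[f',k]}{gf}\Let{[f'',k']}{g'f'}\bp f''(\tau[k,k']).
\]
By induction on $\gb$, for all $\ga$ and $\gc$, the value $\tau$ realizes
$\ga=\gb\land\gb=\gc\to\ga=\gc$. It follows that
\begin{align*}
\lambda[k,[f,k']].\bp f(\tau[k,k'])&\Vdash\ga=\gb\land\gb\in\gc\to\ga\in\gc,\\
\lambda[[g,h],[f,k]].\,\Let{[f',k']}{gf}\bp f'(\tau[k,k'])&\Vdash
 \ga=\gb\land\gc\in\ga\to\gc\in\gb.
\end{align*}
If $\pr{f,\gx}\in\ga^*$, then $[f,\be]\Vdash\gx\in\ga$. So a realizer for substitution of equals in
$\theta$ yields realizers for the equivalence of $\forall x\in\ga\,\theta$ and
$\exists x\in\ga\,\theta$ with their unbounded forms. Substitution for all $\theta$ then follows by
induction on $\theta$.

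\emph{Extensionality} is realized by $\bi$.

\emph{Pairing.} Use the name $\pr{\{\ga^\circ,\gb^\circ\},\{\pr{\bi,\ga},\pr{\bi,\gb}\}}$ and the
realizer $[[\bi,\be],[\bi,\be]]$.

\emph{Union.} Use $\pr{\bigcup\ga^\circ,\bigcup\{\gx^*:\pr{f,\gx}\in\ga^*\}}$ and
$\lambda fg.[g,\be]$.

\emph{Set Induction.} Let $e$ realize the premise and put $\varrho_e=\mathrm{rec}\,rx.er$. By
\eqref{truth} and Set Induction, $\Tr(\forall x\,\theta)$. Induction on $\ga$ shows that
$\varrho_ef\Vdash\theta(\ga)$ for all $f$, since the induction hypothesis gives
$\varrho_e\Vdash\forall y\in\ga\,\theta(y)$. So $\lambda e.\varrho_e\bi$ is a realizer.

\emph{Bounded Separation.} Put $\gc^\circ=\{x\in\ga^\circ:u=1\to\delta^\circ(x)\}$ and
\[
\gc^*=\{\pr{[f,g],\gx}:\pr{f,\gx}\in\ga^*,\ g\Vdash\delta(\gx)\}.
\]
The realizer is $[\lambda[f,g].[[f,\be],g],\ \lambda fg.[[f,g],\be]]$.

\emph{Strong Collection.} Let $e\Vdash\forall x\in\ga\,\exists y\,\theta$ and put
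\[
I_e=\{\pr{f,\gx,v}:\pr{f,\gx}\in\ga^*,\ v\in A(e,f)\}.
\]
Relate $\pr{f,\gx,v}\in I_e$ to $\pr{[f,v],\gy}$ when $v\Vdash\theta(\gx,\gy)$. Strong Collection for
this relation gives a set $d_1$. If $u=1$, choose $d_0$ with $\Cov_{\theta^\circ}(\ga^\circ,d_0)$. If
$u=0$, let $d_0=\emptyset$. Put
\[
\gd(d_0,d_1)=\pr{d_0\cup\{\gy^\circ:\pr{h,\gy}\in d_1\},\ d_1}.
\]
Then $[\lambda f.\,\Let{v}{ef}[[f,v],v],\ \bi]$ realizes $\Cov_\theta(\ga,\gd(d_0,d_1))$. The two truth
conditions hold by the choice of $d_0$ and \eqref{truth}. Now abstract over $e$.

\emph{Subset Collection.} Let $Y=\V_M\times\mathrm{ran}(\gb^*)$. Choose $c_0$ with
$\Sc(\ga^\circ,\gb^\circ,c_0)$. By Strong Collection and Union, choose $c_1$ with $\Sc(I_e,Y,c_1)$ for
all $e\in\V_M$. Let $\gc^*$ consist of the pairs $\pr{\bi,\gd(d_0,d_1)}$ with
$d_0\in c_0\cup\{\emptyset\}$, $d_1\in c_1$ and $d_1\subseteq Y$. Let
$\gc^\circ=c_0\cup\{\gd^\circ:\pr{\bi,\gd}\in\gc^*\}$, so that $\Sc(\ga^\circ,\gb^\circ,\gc^\circ)$.
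Suppose $e\Vdash\forall x\in\ga\,\exists y\in\gb\,\pr{x,y}\in\gr$. Relate $\pr{f,\gx,[f',g]}\in I_e$ to
$\pr{[f,g],\gy}\in Y$ when $g\Vdash\pr{\gx,\gy}\in\gr$. Now the sets $d_0$ and $d_1$ of the previous case
can be found in $c_0\cup\{\emptyset\}$ and $c_1$. Hence $\Sc(\ga,\gb,\gc)$ is realized by
\[
\lambda e.[\bi,[\lambda f.\,\Let{[f',g]}{ef}[[f,g],g],\ \bi]].\qedhere
\]
\end{proof}

For $x\in M$ define the name $\check x=\pr{x,\{\pr{\bar y,\check y}:y\in x\}}$. A realizer of
$\exists y\in\check x\,\theta$ displays its witness $y$. The oracle ensures that these names preserve
witnesses for Subset Collection.

\begin{lemma}\label{oracle}
If $a,b,c\in M$ and $u=1\to\Sc(a,b,c)$, then
$\mathbf o_{a,b,c}\Vdash\Sc(\check a,\check b,\check c)$.
\end{lemma}
\begin{proof}
Fix a name $\gr$ and let $\theta(x,y)$ be $\pr{x,y}\in\gr$. The truth condition for the implication in
$\Sc$ holds by hypothesis. Let $f\Vdash\forall x\in\check a\,\exists y\in\check b\,\theta$. For $x\in a$
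we then have $(f,\bar x)\in B$, and each element of $A(f,\bar x)$ is some $[\bar y,g]$ with $y\in b$ and
$g\Vdash\theta(\check x,\check y)$. Hence $(\mathbf o_{a,b,c},f)\in B$.

Any result of this call is a value $[\bar d,[h_1,h_2]]$ as in Definition \ref{calls}, with $d\in c$. We
show that $[h_1,h_2]\Vdash\Cov_\theta(\check a,\check d)$. Consider the calls
$(\mathbf l_d,[f,\bar x])$ for $x\in a$ and $(\mathbf r_a,[f,\bar y])$ for $y\in d$. Their subcalls lie in
$B$. If $u=1$, they are proper because $\Cov_\rho(a,d)$. So they lie in $B$. Their results realize
$\exists y\in\check d\,\theta(\check x,y)$ and $\exists x\in\check a\,\theta(x,\check y)$, respectively.
The two truth conditions follow from $\Cov_\rho(a,d)$ and \eqref{truth}.
\end{proof}

\section{Generic sets}\label{generic}
We now define a quantifier which is stronger than $\Q$, still satisfies all of $\CZF$, and commutes with
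bounded existential quantifiers.

\begin{definition}
Let $X(y)$ and $\theta(K)$ be formulas, with $K$ not free in $X$. Under $\Vdash$, every other free
variable $x$ of these formulas is interpreted by $\check x$. A name $\gk$ is \emph{admissible} if
$\Tr(\gk\subseteq X)$ and $f\Vdash X(\gy)$ for all $\pr{f,\gy}\in\gk^*$. The formula
$(\G K\subseteq X)\,\theta$ says that there are $e$ and $\gu$ with
\[
\Ev\bigl(\gu\text{ is an admissible name, and }e\Vdash\theta(\gk)
\text{ for all admissible $\gk$ with }\gu^*\subseteq\gk^*\bigr).
\]
\end{definition}

This is a formula of set theory in which $K$ is bound, so the quantifier can be iterated. We abbreviate
it by $\G\theta$.

\begin{theorem}\label{G}
The following hold. Parts (ii)--(vi) are provable in $\CZF$.
\begin{itemize}
\item[(i)] If $\CZF\vdash\theta_1\land\dots\land\theta_n\to\theta$, where $n\ge0$, then
$\CZF\vdash\G\theta_1\land\dots\land\G\theta_n\to\G\theta$.
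\item[(ii)] $\G\theta\to(\Q K\subseteq X)\,\theta$.
\item[(iii)] $\G\,\forall x\in a\,\theta\leftrightarrow\forall x\in a\,\G\theta$ and
$\G\,\exists x\in a\,\theta\leftrightarrow\exists x\in a\,\G\theta$, where $a$ is a variable other than
$K$ and $x$ is not a parameter of $X$.
\item[(iv)] $\theta\to\G\theta$, if $\theta$ is $\Sigma^+$ or negated and $K$ is not free in $\theta$.
\item[(v)] $\G(K\subseteq X)$, and $\G X(y)\to\G(y\in K)$.
\item[(vi)] If $K$ is not free in $\theta$, then $\G\theta\leftrightarrow\exists e\,\Ev(e\Vdash\theta)$.
In particular $\G\theta$ does not depend on $X$.
\end{itemize}
\end{theorem}
\begin{proof}
We use Lemma \ref{ev} throughout. Note that componentwise unions of admissible names are admissible, as
is $\check\emptyset$.

(i) Assume first that the derivation avoids Infinity. Let $t$ realize
$\theta_1\to\dots\to\theta_n\to\theta$, as in Proposition \ref{sound}. Let $(e_i,\gu_i)$ witness
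$\G\theta_i$ and let $\gu$ be the union of the $\gu_i$. Eventually, $te_1\cdots e_n\Vdash\theta(\gk)$ for
all admissible $\gk$ with $\gu^*\subseteq\gk^*$. Taking $\gk=\gu$ gives
$\Ev(\call_A(te_1\cdots e_n)\subseteq B)$. Proposition \ref{term} provides a value $v$ which is eventually a
result of this term. Then $(v,\gu)$ witnesses $\G\theta$. Only this case of (i) is used below. The general
case then follows from (iv), since Infinity is a $\Sigma$-sentence.

(ii) Let $(e,\gu)$ be a witness, and take a $1$-structure as in Lemma \ref{ev}(iv). Then
$\gu^\circ\subseteq X$. If $\gu^\circ\subseteq K\subseteq X$, the name $\pr{K,\gu^*}$ is admissible. So
$\theta(K)$ holds by \eqref{truth}.

(vi) From left to right take $\gk=\gu$. From right to left take $\gu=\check\emptyset$.

(v) The pair $(\bi,\check\emptyset)$ witnesses the first claim. If $\G X(y)$, then by (vi) there is $f$ with
$\Ev(f\Vdash X(\check y))$. Now $[f,\be]$ and $\pr{\{y\},\{\pr{f,\check y}\}}$ witness $\G(y\in K)$.

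(iii) If $x\in a$, then $\G(x\in a)$ holds with the realizer $[\bar x,\be]$. With (i) this gives
$\G\,\forall x\in a\,\theta\to\forall x\in a\,\G\theta$ and
$\exists x\in a\,\G\theta\to\G\,\exists x\in a\,\theta$.

Let $(e,\gu)$ witness $\G\,\exists x\in a\,\theta$. One $1$-structure suffices to show that $e=[\bar x,g]$
for some $x\in a$. Since $\bar x$ determines $x$, the pair $(g,\gu)$ witnesses $\G\theta(x)$.

Suppose $\forall x\in a\,\G\theta$. Collect a set $Z$ of triples $\pr{x,e,\gu}$ such that $x\in a$ and
$(e,\gu)$ witnesses $\G\theta(x)$, with every $x\in a$ occurring. Put
$m=\{\pr{\bar x,e}:\pr{x,e,\gu}\in Z\}$, and let $\gu'$ be the union of the names $\gu$. By Lemma
\ref{ev}(iii), eventually all these witnesses work at once and $m\in M$. Consider such a structure and an
admissible $\gk$ with $(\gu')^*\subseteq\gk^*$. For $x\in a$, the call $(\bar m,\bar x)$ is proper and has no
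subcalls, and its results realize $\theta(\check x,\gk)$. Moreover $\Tr(\theta(\check x,\gk))$ holds by
\eqref{truth}. So $(\bar m,\gu')$ witnesses $\G\,\forall x\in a\,\theta$.

(iv) We first show that, for any $\theta$ in which $K$ is not free,
\begin{equation}\label{test}
(\theta\to p\text{ is inhabited})\to\G(\theta\to\exists w\in p\,(w=w)).
\end{equation}
Put $m=\{\pr{\bi,[\bar w,\be]}:w\in p\}$ and use $\lambda f.\bar m\,\bi$. All results of $(\bar m,\bi)$ realize
the conclusion. If $u=0$, this call lies in $B$ because it has no subcalls. If $u=1$, the antecedent of
\eqref{test} is available by Lemma \ref{ev}(ii). It gives the truth condition, and by \eqref{truth} it makes the
call proper as soon as $\theta$ has a realizer. This proves \eqref{test}.

If $\neg\theta$, apply \eqref{test} with $p=\emptyset$. Since $\G\,\forall w\in p\,\bot$ by (iii), we get
$\G\neg\theta$ by (i).

For $\Sigma^+$-formulas use induction. Membership was treated in (iii), and equality follows from $\G(x=x)$.
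The case of $\Sc$ is Lemma \ref{oracle}. Conjunction, disjunction and the quantifiers follow from (i) and (iii).
Finally suppose $\delta_1\to\delta_2$ and put $p=\{w\in1:\delta_1\}$. The induction hypothesis and (iii) give
$\G\,\forall w\in p\,\delta_2$. Together with \eqref{test} for $\delta_1$, this gives
$\G(\delta_1\to\delta_2)$.
\end{proof}

\section{Reducing Strong Collection}\label{reduce}
Fix $\psi$ and $\varphi$ as in Theorem \ref{main}. In this section and the next we treat the parameters
$\vec z$ as constants and put $\T=\CZF+\neg\psi$.

Extend the language by a new atomic formula $\Op\theta$, with the same free variables as $\theta$, for every
formula $\theta$ of set theory. Let $\theta^-$ result from $\theta$ by erasing every $\Op$. The theory $\T_0$
consists of
\begin{itemize}
\item the axioms of $\CZF_0$, with Set Induction extended to the new language;
\item $\neg\Op\bot$;
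\item $\theta\to\Op\chi$, whenever $\T\vdash\theta^-\to\chi$.
\end{itemize}

\begin{proposition}\label{weak}
If $\T\vdash\exists y\,\varphi$, then $\T_0\vdash\exists y\,\Op\varphi$. If
$\T\vdash\exists y\in\omega\,\varphi$, then
$\T_0\vdash\forall c\,(\Inf(c)\to\exists y\in c\,\Op\varphi)$.
\end{proposition}
\begin{proof}
We use a many-valued variant of the set-recursive realizability with truth of \cite{R12}, with $\Op$ in the
role of truth. Write $e\cdot x\rr\theta$ for
$\exists v\,\Ap(e,x,v)\land\forall v\,(\Ap(e,x,v)\to v\rr\theta)$. For atomic $\theta$, including $\bot$, let
$e\rr\theta$ be $\theta$. Further put
\begin{align*}
e\rr\theta_0\land\theta_1&:\equiv\exists f,g\,(e=\pr{f,g}\land f\rr\theta_0\land g\rr\theta_1),\\
e\rr\theta_0\lor\theta_1&:\equiv\textstyle\bigvee_{i<2}\exists f\,(e=\pr{i,f}\land f\rr\theta_i),\\
e\rr(\theta\to\chi)&:\equiv\Op(\theta\to\chi)\land\forall f\,(f\rr\theta\to e\cdot f\rr\chi),\\
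e\rr\forall x\,\theta&:\equiv\Op(\forall x\,\theta)\land\forall x\ e\cdot x\rr\theta,\\
e\rr\exists x\,\theta&:\equiv\exists x,f\,(e=\pr{x,f}\land f\rr\theta).
\end{align*}
Bounded quantifiers have the last two clauses with $x$ bounded. By induction,
$\T\vdash(e\rr\theta)^-\to\theta$. Hence $\T_0\vdash(e\rr\theta)\to\Op\theta$.

We reason in $\T_0$. Say that a $\Sigma^+$-formula $\rho(v)$, with parameters, \emph{solves} $\theta$ if
$\exists v\,\rho(v)$ and $\forall v\,(\rho(v)\to v\rr\theta)$. For each $\T$-derivation of $\theta(\vec x)$ from
hypotheses $\theta_i(\vec x)$ we find a formula $\rho(\vec x,\vec f,v)$ that solves $\theta$ whenever
$f_i\rr\theta_i$ for all $i$. Every conjunct $\Op\chi$ needed below comes from the last axiom scheme of $\T_0$,
because $\chi$ follows in $\T$ from the erasures of the current assumptions.

The introduction rules for $\to$ and $\forall$ are handled by passing to an index, using Lemma \ref{sigma}(ii).
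The other logical rules are handled by composing relations with $\Ap$, pairing, projections and distinction of
cases. These operations preserve $\Sigma^+$-formulas.

For bounded $\delta$ we have $(e\rr\delta)\to\delta$, and there is a formula $\rho_\delta$ which solves $\delta$
whenever $\delta$ holds. The two claims are proved by simultaneous induction. For $\lor$ and $\exists x\in a$,
the formula $\rho_\delta$ outputs any true disjunct or witness, paired with any output for the corresponding
subformula. For $\to$ and $\forall x\in a$, it outputs an index of the formula already found for the conclusion
or the matrix.

This covers Extensionality. An axiom $\exists c\,\delta(c)$ is solved by outputting all $\pr{c,v}$ with
$\delta(c)\land\rho_\delta(c,v)$. For Subset Collection, write $\Sc(a,b,c)$ as $\forall r\,\delta$ and output all
$\pr{c,e}$ such that $\Sc(a,b,c)$ and $e$ is the index of $\rho_\delta$ with argument $r$. The axiom $\neg\psi$ is
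realized by any set, since $f\rr\psi$ implies $\Op\bot$.

Suppose that $f$ realizes the premise of Set Induction. Lemma \ref{sigma}(ii) gives $e=e(f)$ with
\[
\Ap(e,x,v)\leftrightarrow\exists g\,(\Ap(f,x,g)\land\Ap(g,e,v)).
\]
By Set Induction, $e\cdot x\rr\theta(x)$ for all $x$. So $e$ realizes the conclusion.

Suppose that $f\rr\forall x\in a\,\exists y\,\theta$. By Strong Collection for $\Sigma^+$-formulas there is a
relation $Z$ with domain $a$ such that $\Ap(f,x,v)$ for all $\pr{x,v}\in Z$. This is a $\Sigma^+$ property of
$Z$. For every such $Z$, output $\pr{d,\pr{e_0,e_1}}$, where $d=\{y:\pr{x,\pr{y,g}}\in Z\}$ and the indices
$e_0,e_1$ satisfy
\[
\Ap(e_0,x,v)\leftrightarrow\pr{x,v}\in Z,\qquad
\Ap(e_1,y,v)\leftrightarrow\exists x,g\,(v=\pr{x,g}\land\pr{x,\pr{y,g}}\in Z).
\]
This solves $\exists d\,\Cov_\theta(a,d)$.

So every theorem of $\T$ has a realizer, provably in $\T_0$, and the first claim follows. For the second, realize
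$\exists c\,(\Inf(c)\land\exists y\in c\,\varphi)$. Then use that $\Inf$ is bounded and that, by Set Induction,
only one set satisfies it.
\end{proof}

\section{Proving $\IPR$ for $\CZF$}\label{slash}
We now argue in the metatheory.

\subsection{A calculus of large sets}
\emph{Special variables} are generated inductively. Let $\alpha<\omega_1$, and let $\chi(y)$ be a formula of set
theory whose other free variables are special variables already generated. Then $v_{\alpha,\chi}$ is a special
variable of \emph{level} $\alpha$. Its \emph{ancestors} are the special variables in $\chi$ together with their
ancestors. We write $K_\alpha$ for $v_{\alpha,\,y\in\F}$.

The variable $v_{\alpha,\chi}$ stands for a large subset of $\chi$ chosen at time $\alpha$. It is essential that
$\chi$ may contain variables of level greater than $\alpha$.

In this section, set terms contain only special variables and $\vec z$. A set term is \emph{below $\alpha$} if
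the special variables occurring in it have level less than $\alpha$.

\begin{definition}
For formulas $\theta$ of set theory whose free variables are special, $\Box\theta$ means that $\theta$ is derivable
by the following rules.
\begin{itemize}
\item[(R1)] From $\theta_1,\dots,\theta_k$ infer $\theta$, if $k\ge0$ and
$\T\vdash\theta_1\land\dots\land\theta_k\to\theta$.
\item[(R2)] Infer $\forall y\in v_{\alpha,\chi}\,\chi(y)$.
\item[(R3)] From $\forall x\in a\,\exists y\in b\,(\chi(y)\land\theta)$ infer
$\forall x\in a\,\exists y\in v_{\alpha,\chi}\,\theta$, if the set terms $a,b$ are below $\alpha$.
\item[(R4)] From $\sigma(\vec t\,)$ infer $\sigma^{K_\alpha}(\vec t\,)$, if $\sigma(\vec x)$ is a
$\Sigma^+$-formula with all free variables shown and the set terms $\vec t$ are below $\alpha$.
\end{itemize}
\end{definition}

Let $t$ be below $\alpha$. By (R3) with $a=b=\{t\}$, and by (R4) applied to $\exists x\,(x=t)$,
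\begin{equation}\label{member}
\Box\chi(t)\ \text{ implies }\ \Box(t\in v_{\alpha,\chi}),
\qquad\text{and}\qquad\Box(t\in\TC(K_\alpha)).
\end{equation}

\begin{proposition}\label{box}
If $\Box\theta$, then $\T\vdash(\Q v_1\subseteq X_1)\cdots(\Q v_n\subseteq X_n)\,\theta$ for some special variables
$v_1,\dots,v_n$, including those of $\theta$, and some classes $X_i$ with parameters among
$\vec z,v_1,\dots,v_{i-1}$.
\end{proposition}
\begin{proof}
List the special variables of the derivation and their ancestors as $v_1,\dots,v_n$, in order of nondecreasing
level. Let $\chi_i$ be the formula attached to $v_i$. By recursion on the ancestor relation, define
\[
X_i(y):\equiv(\G v_{i+1}\subseteq X_{i+1}')\cdots(\G v_n\subseteq X_n')\,\chi_i(y),
\]
where $X_j'$ is $X_j$ if $v_j$ is an ancestor of $v_i$, and is $\bot$ otherwise. By induction, the special variables
free in $X_i$ are ancestors $v_j$ of $v_i$ with $j<i$.

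Write $\G_i$ for $(\G v_i\subseteq X_i)$ and $\G_{\ge i}$ for $\G_i\cdots\G_n$. Parts (i), (iii) and (iv) of Theorem
\ref{G} extend to such strings by iteration. If $v_j$ is not an ancestor of $v_i$, it is not free in the scope of its
quantifier in $X_i$. Working from the inside out, Theorem \ref{G}(i) and (vi) therefore give
\[
\CZF\vdash X_i(y)\leftrightarrow\G_{\ge i+1}\,\chi_i(y).
\]
Combining this with Theorem \ref{G}(iii)--(v), we obtain in $\CZF$
\begin{equation}\label{key}
\G_{\ge i}\,\forall y\in v_i\,\chi_i(y)
\qquad\text{and}\qquad
\G_{\ge i}\,\chi_i(y)\to\G_{\ge i}(y\in v_i).
\end{equation}

We show that $\T\vdash\G_{\ge1}\eta$ for every line $\eta$ of the derivation. For (R1) this follows from Theorem
\ref{G}(i), since $\neg\psi\to\G_{\ge1}\neg\psi$ by Theorem \ref{G}(iv). For the other rules, let $v_i$ be the variable
$v_{\alpha,\chi}$ or $K_\alpha$ in question. By Theorem \ref{G}(i) it suffices to prove in $\CZF$ that $\G_{\ge i}$ of
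the premise implies $\G_{\ge i}$ of the conclusion. For (R2) this is \eqref{key}.

In (R3) and (R4), the set terms below $\alpha$ involve only $\vec z,v_1,\dots,v_{i-1}$. Introduce ordinary variables
for their values. The defining equations are $\Sigma$-formulas, so they hold under $\G_{\ge i}$. We may therefore treat
these terms as variables.

For (R3), Theorem \ref{G}(iii) turns the premise into
\[
\forall x\in a\,\exists y\in b\ \G_{\ge i}(\chi_i(y)\land\theta).
\]
By \eqref{key} we get $\forall x\in a\,\exists y\in b\ \G_{\ge i}(y\in v_i\land\theta)$. Moving the quantifiers back
gives $\G_{\ge i}\,\forall x\in a\,\exists y\in v_i\,\theta$.

For (R4), $\G_{\ge i}\sigma$ implies $\sigma$ by Theorem \ref{G}(ii), as the quantifiers are vacuous. By Lemma
\ref{sigma} there is $U\subseteq\F$ with $\sigma^U$. For $y\in U$, Theorem \ref{G}(iv) gives $\G_{\ge i}(y\in\F)$, so
$\G_{\ge i}(y\in v_i)$ by \eqref{key}. Hence $\G_{\ge i}(U\subseteq v_i\land\sigma^U)$, and so $\G_{\ge i}\sigma^{v_i}$.

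Thus $\T\vdash\G_{\ge1}\theta$. Now apply Theorem \ref{G}(ii) $n$ times, using the monotonicity of $\Q$.
\end{proof}

\subsection{A slash for $\T_0$}
Assume in this subsection that $\Box\bot$ fails. Identify set terms $s,t$ when $\Box(s=t)$, and say that an equivalence
class is below $\alpha$ if some representative is. For $\alpha<\omega_1$, let $N_\alpha$ be the set of pairs
$\ga=\pr{\ga^\circ,\ga^*}$ such that
\[
\ga^\circ\text{ is a set term below }\alpha,\qquad
\ga^*\subseteq\bigcup_{\beta<\alpha}N_\beta,\qquad
\Box(\gx^\circ\in\ga^\circ)\text{ for all }\gx\in\ga^*.
\]
These sets increase with $\alpha$. From now on gothic letters range over their union $N$. The constant $z_i$ is
interpreted by $\pr{z_i,\emptyset}$.

To obtain Collection we slash whole families at once, in the manner of stack semantics \cite{Sh}. A \emph{family} on a
set $W$ is a function $f:W\to N_\alpha$ for some $\alpha<\omega_1$. Let $\theta(\vec f\,)$ be a formula of the extended
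language with families on $W$ as parameters. Write $\Box_W\theta$ if $\Box\,\theta^-(\vec f(w)^\circ)$ for all $w\in W$.
For a map $\pi:W'\to W$, let $\theta\pi$ result from composing the parameters with $\pi$. We omit $\pi$ when it is an
inclusion. Bounded quantifiers are now read as abbreviations.
\begin{align*}
W\sfo f=g&\iff f=g\\
W\sfo f\in g&\iff f(w)\in g(w)^*\text{ for all }w\in W\\
W\sfo\bot&\iff W=\emptyset\\
W\sfo\Op\theta&\iff\Box_W\theta\\
W\sfo\theta\land\chi&\iff W\sfo\theta\text{ and }W\sfo\chi\\
W\sfo\theta\lor\chi&\iff W=W_0\cup W_1\text{ with }W_0\sfo\theta\text{ and }W_1\sfo\chi\\
W\sfo\exists x\,\theta&\iff W\sfo\theta(g)\text{ for some family $g$ on }W\\
W\sfo\theta\to\chi&\iff\Box_W(\theta\to\chi)\text{ and, for all }\pi:W'\to W,\\
&\hspace{3.5em}W'\sfo\theta\pi\text{ implies }W'\sfo\chi\pi\\
W\sfo\forall x\,\theta&\iff\Box_W\forall x\,\theta\text{ and, for all }\pi:W'\to W,\\
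&\hspace{3.5em}W'\sfo(\theta\pi)(g)\text{ for all families $g$ on }W'
\end{align*}

\begin{lemma}\label{basic}
The relation $\sfo$ has the following properties.
\begin{itemize}
\item[(i)] If $W\sfo\theta$, then $\Box_W\theta$, and $W'\sfo\theta\pi$ for all $\pi:W'\to W$.
\item[(ii)] If $W$ is empty, or is a countable union of sets forcing $\theta$, then $W\sfo\theta$.
\item[(iii)] It is sound for intuitionistic logic.
\item[(iv)] If $\theta$ is bounded or has the form $\forall r\,\delta$, then $W\sfo\theta$ iff $\{w\}\sfo\theta$ for all
$w\in W$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (i), (ii) and (iv) follow by induction on $\theta$. In the existential case of (ii), make the union disjoint and
combine the witnesses. The result is a family because $\omega_1$ is regular. In the case $\exists x\in f$ of (iv), choose
a witness in each $f(w)^*$. These witnesses form a family because $f$ is one. Part (iii) is the usual induction on
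derivations. It uses (ii) for the elimination of $\lor$ and $\bot$, and (i) with (R1) for the conditions $\Box_W$.
\end{proof}

Write ${\mid}\,\theta(\vec\ga)$ if a singleton forces $\theta$ with the parameter values $\vec\ga$. On the formulas in
(iv) this relation obeys the usual slash clauses. For example, ${\mid}\,\forall x\in\ga\,\delta$ holds iff
$\Box\,\forall x\in\ga^\circ\,\delta^\circ$ and ${\mid}\,\delta(\gx)$ for all $\gx\in\ga^*$.

\begin{proposition}\label{slashsound}
Every theorem of $\T_0$ is forced by every set $W$.
\end{proposition}
\begin{proof}
The erasure of each axiom is provable in $\T$, so the outer conditions $\Box_W$ hold. The axioms for $\Op$ follow from
Lemma \ref{basic}(i), (R1) and the failure of $\Box\bot$. For Extensionality, note that
${\mid}\,(\ga\subseteq\gb\land\gb\subseteq\ga)$ gives $\ga^*=\gb^*$ and $\Box(\ga^\circ=\gb^\circ)$. So $\ga=\gb$.

For the next five axioms we use Lemma \ref{basic}(iv). Given parameters in $N_\alpha$, it suffices to find a slashed
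witness in some $N_\beta$, where $\beta$ depends only on $\alpha$.

\emph{Pairing, Union and Bounded Separation.} The following witnesses lie in $N_{\alpha+1}$:
\[
\pr{\{\ga^\circ,\gb^\circ\},\{\ga,\gb\}},\qquad
\textstyle\pr{\bigcup\ga^\circ,\bigcup_{\gx\in\ga^*}\gx^*},\qquad
\pr{\{x\in\ga^\circ:\delta^\circ\},\{\gx\in\ga^*:{\mid}\,\delta(\gx)\}}.
\]

\emph{Infinity.} Put $\underline n=\pr{n,\{\underline m:m<n\}}$ and
$\underline\omega=\pr{\omega,\{\underline n:n<\omega\}}$. Then ${\mid}\,\Inf(\underline\omega)$.

\emph{Subset Collection.} Let $\ga,\gb\in N_\alpha$ and put $\gc=\pr{\TC(K_{\alpha+1}),N_{\alpha+1}}$. By \eqref{member},
$\gc\in N_{\alpha+2}$. Applying (R4) to $\exists c\,\Sc(\ga^\circ,\gb^\circ,c)$ and using (R2), we get
$\Box\,\Sc(\ga^\circ,\gb^\circ,\gc^\circ)$. Now let $\gr\in N$ be arbitrary, with
${\mid}\,\forall x\in\ga\,\exists y\in\gb\,\pr{x,y}\in\gr$. Let $\chi(y)$ be
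$\exists x\in\ga^\circ\,\pr{x,y}\in\gr^\circ$, and put
\[
\gd=\bigl\langle v_{\alpha,\chi},\
\{\gy\in\gb^*:{\mid}\,\pr{\gx,\gy}\in\gr\text{ for some }\gx\in\ga^*\}\bigr\rangle.
\]
For $\gy\in\gd^*$ we have $\Box\chi(\gy^\circ)$, so $\Box(\gy^\circ\in v_{\alpha,\chi})$ by \eqref{member}. Hence
$\gd\in N_{\alpha+1}=\gc^*$, whatever the levels of the variables in $\gr^\circ$. Rules (R2) and (R3) give
$\Box\,\Cov_{\pr{x,y}\in\gr^\circ}(\ga^\circ,\gd^\circ)$. By the choice of $\gd^*$ it follows that
${\mid}\,\Cov_{\pr{x,y}\in\gr}(\ga,\gd)$. Thus ${\mid}\,\Sc(\ga,\gb,\gc)$.

\emph{Set Induction.} Let $W$ force the premise. Then $\Box_W\forall x\,\theta$, which supplies all the conditions $\Box$
needed here. We show by induction on $\alpha$ that $W'\sfo(\theta\pi)(g)$ for all $\pi:W'\to W$ and $g:W'\to N_\alpha$. By
the premise, it suffices to show that $W'$ forces $\forall y\in g\,(\theta\pi)(y)$. So let $\pi':W''\to W'$, and let $h$ be a
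family with $W''\sfo h\in g\pi'$. Then $W''=\bigcup_{\beta<\alpha}h^{-1}(N_\beta)$. Apply the induction hypothesis to each
piece and use Lemma \ref{basic}(ii).

\emph{Strong Collection for a $\Sigma^+$-formula $\sigma$.} Let $W\sfo\forall x\in f\,\exists y\,\sigma$. Put
$W'=\{\pr{w,\gx}:w\in W,\ \gx\in f(w)^*\}$, with projections $\pi$ and $j$. There is a family $g$ on $W'$ such that
$W'\sfo(\sigma\pi)(j,g)$. Choose $\alpha$ so that $f$, $g$ and all parameters take values in $N_\alpha$. Put
\[
h(w)=\bigl\langle\{y\in\TC(K_\alpha):\exists x\in f(w)^\circ\,\sigma^{K_\alpha}(x,y)\},\
\{g(w,\gx):\gx\in f(w)^*\}\bigr\rangle,
\]
where each parameter $p$ of $\sigma$ is replaced by $p(w)^\circ$. By (R4) and \eqref{member},
$\Box(g(w,\gx)^\circ\in h(w)^\circ)$. So $h:W\to N_{\alpha+1}$. Rule (R4) applied to
$\forall x\in f(w)^\circ\,\exists y\,\sigma$, together with (R2) and Lemma \ref{sigma}, gives $\Box_W\Cov_\sigma(f,h)$.

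Finally let $\pi':W''\to W$. Every family of elements of $f\pi'$ has the form $j\pi''$, and every family of elements of
$h\pi'$ has the form $g\pi''$, for some $\pi'':W''\to W'$ with $\pi\pi''=\pi'$. Since $W''\sfo(\sigma\pi')(j\pi'',g\pi'')$,
both halves of $\Cov_\sigma(f,h)$ are forced by $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $\T\vdash\exists y\,\varphi$. We claim that $\Box\varphi(t)$ for some set term $t$. This is trivial if $\Box\bot$.
Otherwise a singleton forces $\exists y\,\Op\varphi$, by Propositions \ref{weak} and \ref{slashsound}, and this is the claim.
Proposition \ref{box} now gives (ii). By Proposition \ref{large},
\[
\CZF\vdash\exists v_1\cdots\exists v_n\,\bigl(\neg\psi\to\varphi(t(\vec z,v_1,\dots,v_n))\bigr).
\]
Since $t$ is provably total in $\CZF$, part (i) follows.

If $\T\vdash\exists y\in\omega\,\varphi$, the same argument with the second half of Proposition \ref{weak} and
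$c=\underline\omega$ gives $\Box\varphi(n)$ for a numeral $n$. The quantifiers $\Q$ supplied by Proposition \ref{box} are then
vacuous. So $\T\vdash\varphi(n)$, which is (iii).
\end{proof}

\section{Adding Powerset}
With Powerset there is a much shorter argument. Like \cite{U}, it uses a Friedman--Dragalin translation. Since the premise
need not have a set as its truth value, we translate with respect to all truth values and then diagonalize.

\begin{theorem}\label{power}
$T=\CZF+\mathbf{Powerset}$ is closed under $\IPR$.
\end{theorem}
\begin{proof}
For a variable $q$, let $\tilde q$ be the formula $\neg\neg(0\in q)$. Define by recursion
\begin{align*}
a\approx b&\iff\forall x\in a\,(\tilde q\lor\exists y\in b\ x\approx y)\land
 \forall y\in b\,(\tilde q\lor\exists x\in a\ x\approx y),\\
a\mathrel\varepsilon b&\iff\tilde q\lor\exists y\in b\ a\approx y.
\end{align*}
These relations have sets as truth values, $\approx$ is an equivalence relation, and $\varepsilon$ respects it. Obtain
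$\theta^q$ by writing out the bounded quantifiers of $\theta$ and replacing $=$, $\in$, $\bot$ with $\approx$, $\varepsilon$,
$\tilde q$. By induction, $\tilde q\to\theta^q$ and $\neg\tilde q\to(\theta^q\leftrightarrow\theta)$. Moreover
\[
(\forall x\in a\,\theta)^q\leftrightarrow\forall x\in a\,\theta^q,\qquad
(\exists x\in a\,\theta)^q\leftrightarrow\tilde q\lor\exists x\in a\,\theta^q.
\]
It follows that $T$ proves the translations of its axioms. Extensionality holds by definition. Pairing, Union and Infinity keep
their usual witnesses. The three schemes follow from their instances for the translated formula. For Powerset, note that
$(z\subseteq a)^q$ implies $z\approx\{x\in a:x\mathrel\varepsilon z\}$. Subset Collection follows from the other axioms.

Now let $T\vdash\neg\psi\to\exists y\,\varphi$ and put $\gamma_q:\equiv\neg(\psi\land\neg\tilde q)$. From $\gamma_q$ and $\psi^q$
we get $\neg\neg\tilde q$, hence $\tilde q$. So $\gamma_q\to(\neg\psi)^q$, and therefore
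\[
T\vdash\gamma_q\to\exists y\,(\neg\tilde q\to\varphi).
\]
Apply the translation $J$ from the proof of Proposition \ref{large}, with $\gamma=\gamma_q$ and with $p$ restricted to
\emph{stable} subsets of $1$, that is, those satisfying $\neg\neg(0\in p)\to0\in p$. The sets $0$ and $1$ are stable, and so are
intersections of stable sets. Hence the translations of the axioms and of $\gamma_q$ are provable as before. This includes
Powerset, which is a quantifier prefix followed by a bounded matrix. So $T$ proves that for each $q$ there is a stable
$p\subseteq1$ with
\begin{equation}\label{qp}
\gamma_q\to0\in p
\qquad\text{and}\qquad
0\in p\to\exists y\,(\neg\psi\land\neg\tilde q\to\varphi).
\end{equation}
By Strong Collection over $\mathcal P(1)$, take a set $Z$ of such pairs $\pr{q,p}$ in which every $q\subseteq1$ occurs. Put
\[
q_1=\{x\in1:\exists\pr{q,p}\in Z\ (0\notin p)\}.
\]
Since $\neg\psi$ implies every $\gamma_q$, it implies $\neg\tilde q_1$. Choose $p$ with $\pr{q_1,p}\in Z$. If $0\notin p$, then
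$0\in q_1$, so $\gamma_{q_1}$ holds and $0\in p$, a contradiction. By stability, $0\in p$. Now \eqref{qp} gives
$\exists y\,(\neg\psi\to\varphi)$.
\end{proof}

\section{Open problems}
\begin{problem}[Further axioms]
Theorem \ref{typed} also holds with the Regular Extension Axiom, choice principles and Markov's principle. Our proof of Theorem
\ref{main} does not cover these. Which of the corresponding extensions of $\CZF$ are closed under the full rule?
\end{problem}

\begin{problem}[Length of proofs]
Section \ref{slash} uses a classical metatheory and gives no explicit bound on the size of the new derivation. Is there a
primitive recursive transformation of $\CZF$-derivations of $\neg\psi\to\exists y\,\varphi$ into derivations of
$\exists y\,(\neg\psi\to\varphi)$?
\end{problem}

\end{document}
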